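# Constant-Factor Approximate Nearest Neighbor for Long Curves under Fréchet Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that approximate nearest neighbor (ANN) search among $n$ polygonal curves with $m$ vertices in $\mathbb{R}^d$ admits a constant approximation factor, strongly sublinear dependence on $n$, and quasi-polynomial space. For every fixed $\varepsilon>0$, the factor is $7+\varepsilon$ under the discrete Fréchet distance and $11+\varepsilon$ under the continuous Fréchet distance. In both cases the query time is $n^{0.5+\varepsilon}\,2^{O(\log^7 m)}\,\mathrm{poly}(d)$ and the space is $n^{O(\log^7 m)}\,\mathrm{poly}(d)$. Earlier constant-factor alternatives to a linear scan need space or query time exponential in $m^{1-o(1)}$. No assumption is made on the shape or spread of the curves. The preprocessing is a finite computation, but we do not show that it is efficient.

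## 1 Introduction

Searching a collection of trajectories for the one closest to a query is a basic task in computational geometry. Trajectories often have many vertices, so it matters how the cost of a search grows with that number.

A *matching* of two polygonal curves is a way of traversing both from start to end, continuously and without backtracking. Its cost is the largest Euclidean distance between simultaneous positions. The *Fréchet distance* $d_F$ is the least cost of a matching [1]. The *discrete Fréchet distance* $\tilde d_F$ is defined in the same way, except that each step advances to the next vertex on one or both curves. Both definitions make sense over any pseudometric, and both satisfy the triangle inequality.

Let $T$ be a set of $n$ curves in $\mathbb{R}^d$. Input and query curves have at most $m\ge2$ vertices. Given a query $\sigma$, a *$\kappa$-ANN* data structure returns a curve of $T$ whose distance from $\sigma$ is at most $\kappa$ times the minimum. A *$(\kappa,\delta)$-ANN* data structure returns a curve within distance $\kappa\delta$ whenever $T$ has one within distance $\delta$. Our data structures are randomized, and answer each fixed query correctly with probability at least $2/3$.

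Under $\tilde d_F$, Indyk [18] gave a tradeoff for curves over a finite set $X$. It reaches a constant factor only when the exponent of the space is $m^{1-o(1)}$; see the account in [13]. Driemel and Silvestri [11] obtained near-linear space with factor $O(m)$, and a constant factor at cost $2^{O(md)}$, for fixed $d$. Emiris and Psarros [12] and Filtser, Filtser and Katz [13] obtained the factor $1+\varepsilon$, again at a cost exponential in $m$.

The picture under $d_F$ is similar. On the line, the known choices are a factor linear in the query size or a cost exponential in it [4, 10]. In $\mathbb{R}^d$, Cheng and Huang [5] obtained the factors $1+\varepsilon$ and $3+\varepsilon$ with sublinear query time. They asked whether the exponential dependence on the dimension and the query size can be lowered. That dependence remains in the later structures of [6, 9]. Recent constant-factor algorithms for a single pair of curves [7, 16] speed up a linear scan but do not avoid it. Table 1 collects representative bounds.

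| Distance | Space | Query time | Factor |
|---|---|---|---|
| Discrete [18] | $O(m^2\lvert X\rvert)^{tm^{1/t}}n^{2t}$ | $(m\log n)^{O(t)}$ | $O((\log m+\log\log n)^{t-1})$ |
| Discrete, fixed $d$ [11] | $O(n\log n+mn)$ | $O(m\log n)$ | $O(m)$ |
| Discrete [13] | $n\cdot O(1/\varepsilon)^{md}$ | $O(md)$ | $1+\varepsilon$ |
| **Discrete, Theorem 6** | $n^{O(\log^7m)}\mathrm{poly}(d)$ | $n^{0.5+\varepsilon}2^{O(\log^7m)}\mathrm{poly}(d)$ | $7+\varepsilon$ |
| Continuous, $d=1$ [10] | $O(n\log n+mn)$ | $O(m\log n)$ | $O(m)$ |
| Continuous [5] | $\tilde O(m(mnd^d/\varepsilon^d)^{O(m+1/\varepsilon^2)})$ | $\tilde O(m(mn)^{0.5+\varepsilon}/\varepsilon^d)$ | $3+\varepsilon$ |
| Continuous [6] | $(mn)^{\mathrm{poly}(d,m)}$ | $(dm)^{O(1)}\log n$ | exact |
| **Continuous, Theorem 8** | $n^{O(\log^7m)}\mathrm{poly}(d)$ | $n^{0.5+\varepsilon}2^{O(\log^7m)}\mathrm{poly}(d)$ | $11+\varepsilon$ |

*Table 1: Bounds for query curves with $m$ vertices.*

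We remove both exponential dependencies for constant-factor search. The dependence on $d$ becomes polynomial, and the dependence on $m$ becomes quasi-polynomial. The query time is $n^{0.5+\varepsilon+o(1)}\mathrm{poly}(d)$ whenever $\log m=o(\log^{1/7}n)$. Theorems 6 and 8 state the results. Corollary 9 treats near-linear space and short queries.

A space bound of this form is the natural target. Every bounded subset of $\ell_\infty^m$ embeds isometrically among curves with $O(m)$ vertices. For a constant factor, Indyk's data structure for $\ell_\infty^m$ [17] already has a power of $\log m$ in the exponent of its space, and this is necessary for deterministic decision trees [2].

There are two prices. Our factors are larger than the $3+\varepsilon$ of [5]. Also, the preprocessing solves a finite game over all possible queries, and we prove no useful bound on its running time.

The main step is a dichotomy. In any distribution of near pairs, either many queries are close to one another, or a quickly computable property of the query predicts a small set containing its neighbor. A search that recursively splits the curves and substitutes representatives loses distance at every level. Our proof instead lets each query solve two linear programs that cover all levels at once. The loss at each level is then a polynomial factor in probability, and the triangle inequality is used only a constant number of times along any matching.

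Several ingredients come from earlier work. The alternative between a dense ball and a useful split goes back to Indyk [17]. Andoni et al. [3] used a minimax argument to pass from distributions to worst-case queries. Our branching search resembles that of Christiani and Pagh [8]. Section 4 draws on the ideas of dense models [22] and of density increments for products of spread matrices [21], although it uses no theorem from those papers.

Section 2 gives the data structure for $\tilde d_F$. Section 3 extends it to $d_F$. Section 4 proves the dichotomy.

The model of computation is the word RAM, with rational coordinates of $O(1)$ words, so there are finitely many possible curves. The notation $\mathrm{poly}(d)$ includes factors polynomial in the word length. Irrational quantities are rounded to polynomially many bits, and the errors are absorbed in $O(\varepsilon)$ terms. We fix a small $\varepsilon>0$, on which hidden constants may depend, except in the terms written $O(\varepsilon)$. We put $\rho=1/2+\varepsilon$ and $x_+=\max\{x,0\}$.

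## 2 $(7+O(\varepsilon),\delta)$-ANN under the discrete distance

We use the following reduction in the form given in [5, Theorem 1].

**Theorem 1 ([14]).** *A $(\kappa,\delta)$-ANN data structure under $d_F$ or $\tilde d_F$ yields a $\kappa(1+O(\varepsilon))$-ANN data structure. The space grows by a factor $O(\varepsilon^{-1}\log^2n)$. The query time and the failure probability grow by a factor $O(\log n)$.*

Independent repetition reduces the failure probability, so it suffices to treat one threshold. We scale it to $\delta=1$.

### 2.1 Filters and pivots

We state the dichotomy in a form that also serves Section 3. A *depth function* $h:\mathbb{R}^d\to[0,\infty]$ is either identically infinite or 1-Lipschitz, and is computable in polynomial time. It defines the pseudometric
$$d_h(x,y)=\min\{\|x-y\|,\ h(x)+h(y)\}.$$
Suppose that each curve is represented by a sequence of $M+1$ points, computable in polynomial time, where $M=2^\ell\ge2$. Write $\tilde d_h(\sigma,\tau)$ for the discrete Fréchet distance under $d_h$ between the two sequences. In this section $h\equiv\infty$ and $M=O(m)$. A curve is represented by its vertices, with the last one repeated as needed.

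Let $Q=2^{C\ell^7}$ for a sufficiently large constant $C$. Let $\mu$ be the uniform distribution on $T$. A *weight* is a function $a$ from query curves to $[0,1]$. It is *simple* if it is evaluated by a program whose length and running time are at most $Q\cdot\mathrm{poly}(d)$.

A *filter* is a pair $(a,B)$, where $a$ is a simple weight and $B\subseteq T$ has $0<\mu(B)\le1/2$. Its *payoff* on a query $\sigma$ and an input curve $\tau$ is
$$a(\sigma)\bigl(\mathbf 1[\tau\in B]-40\,\mu(B)^\rho\bigr).$$
The following result is proved in Section 4.

**Lemma 2.** *Let $\pi$ be a distribution on pairs $(\sigma,\tau)$ with $\tau\in T$ and $\tilde d_h(\sigma,\tau)\le1+2\varepsilon$. At least one of the following holds.*

1. *Some query $\sigma_0$ in the support satisfies $\Pr_\pi[\tilde d_h(\sigma,\sigma_0)\le6+O(\varepsilon)]\ge1/Q$.*
2. *Some filter has expected payoff at least $1/Q$.*

Let $\kappa=7+O(\varepsilon)$. A *pivot* is an input curve. Its payoff is 1 if it is within distance $\kappa$ of $\sigma$, and 0 otherwise. An *action* is a filter or a pivot.

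Consider any distribution on pairs with $\tilde d_F(\sigma,\tau)\le1$. In case 1 of Lemma 2, an input curve paired with $\sigma_0$ is a pivot with expected payoff at least $1/Q$. So in both cases some action has expected payoff at least $1/Q$. There are finitely many actions and pairs. By the minimax theorem, one distribution $\omega_T$ on actions has expected payoff at least $1/Q$ against *every* such pair. It can be found by solving a finite linear program.

### 2.2 Data structure organization and construction

The data structure is a tree. Each node is responsible for a subset $T'\subseteq T$, and the root is responsible for $T$. A node with at most $(8m)^2$ curves is a leaf and stores them.

Every other node stores two independent *lists*. Each list consists of $O(Q^2)$ independent samples from $\omega_{T'}$. For every filter $(a,B)$ in a list, the node has a child responsible for $B$. Each child is built with fresh randomness.

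**Lemma 3.** *The tree uses $n^{O(\ell^7)}\mathrm{poly}(d)$ space for $n\ge2$.*

*Proof.* The depth is at most $\log_2n$. Each node has $O(Q^2)$ children and uses $Q^{O(1)}\mathrm{poly}(d)$ space. ∎

### 2.3 Querying

At a leaf, we test all stored curves against $\sigma$. At any other node, we process each list as follows.

We first test its pivots, and stop if one is within distance $\kappa$. Otherwise, let $(a_j,B_j)$ be its filters, let $\mu$ refer to the curves at this node, and compute
$$A=\sum_j a_j(\sigma)\,\mu(B_j)^\rho .$$
If $A>0$, we enter the child for $B_j$ with probability $\min\{1,a_j(\sigma)/(8A)\}$, independently for each $j$. We report "no" if the search ends without finding a curve.

**Lemma 4.** *The expected query time is $n^\rho Q^{O(1)}\mathrm{poly}(d)$.*

*Proof.* At a node with $n'$ curves, the children entered through one list satisfy $\mathbb E\sum|B_j|^\rho\le n'^\rho/8$. The weaker bound $n'^\rho/4$ is enough. By induction, the expected number of nodes visited in the subtree is at most
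$$1+2\cdot2\cdot n'^\rho/4\le2n'^\rho .$$
Each visit takes $Q^{O(1)}\mathrm{poly}(d)$ time. ∎

### 2.4 Approximation guarantee

Every reported curve has been tested, so the only possible error is a wrong "no".

**Lemma 5.** *If some $\tau\in T$ is within distance 1 of $\sigma$, the search succeeds with probability at least $0.9$.*

*Proof.* Consider one list at a node whose set contains $\tau$. Payoffs lie in $[-40,1]$ and have mean at least $1/Q$. By Hoeffding's inequality, the total payoff of the list on $(\sigma,\tau)$ is positive with probability at least $0.99$.

If it is positive and no pivot succeeds, then $\sum_{j:\tau\in B_j}a_j(\sigma)>40A>0$. We then enter a child containing $\tau$ with probability at least $1-e^{-5}$. Hence, with probability at least $0.95$, the list finds a pivot or enters a child containing $\tau$.

The two lists and their subtrees are independent. By induction, the success probability is at least $1-(1-0.95\cdot0.9)^2>0.9$. ∎

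We abort a search after ten times its expected time bound. Applying Theorem 1 and rescaling $\varepsilon$ gives the first result.

**Theorem 6.** *For every fixed $\varepsilon>0$, there is a $(7+\varepsilon)$-ANN data structure under $\tilde d_F$ for $n\ge2$ curves with at most $m$ vertices in $\mathbb{R}^d$, with*

- *query time $n^{0.5+\varepsilon}\,2^{O(\log^7m)}\,\mathrm{poly}(d)$,*
- *space $n^{O(\log^7m)}\,\mathrm{poly}(d)$.*

## 3 $(11+O(\varepsilon),\delta)$-ANN under the continuous distance

Subdividing the edges would make $M$ depend on their lengths. We avoid this by collapsing slabs that the curves cross almost straight. The construction below is carried out independently for each list of each node. Let $n'$ be the number of curves at the node. We assume that consecutive vertices are distinct.

**Heights.** Draw a standard Gaussian vector $v\in\mathbb{R}^d$ and lift all curves by
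$$x\mapsto\frac1{1+\varepsilon}\Bigl(x,\ \frac{\varepsilon\langle v,x\rangle}{15\sqrt m}\Bigr).$$
The last coordinate is the *height*. No distance shrinks by more than a factor $1+\varepsilon$. An edge is *steep* if its change in height is at least $\varepsilon/(4000m^{3/2})$ times its length.

Fix a pair with $d_F(\sigma,\tau)\le1$. Its affine hull has dimension at most $2m$. By Markov's inequality, the projection of $v$ to the direction space of this hull has norm above $15\sqrt m$ with probability less than $0.01$. The component of $v$ along some edge is below $1/(200m)$ in absolute value with probability less than $0.01$. So with probability at least $0.98$, the lifted curves are within distance 1 and have only steep edges. From now on we work with lifted curves.

**Gaps.** Sort the heights of the input vertices and select $O(m^3)$ of them as *breakpoints*, including both extremes. Choose them so that each open interval between consecutive breakpoints, called a *gap*, contains the heights of at most $n'/(8m)^2$ vertices.

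For every gap, add a child responsible for the curves that have a vertex in it. A query enters the child of every gap that contains one of its own vertices. These children contribute at most $m(n'/(8m)^2)^\rho\le n'^\rho/8$ to the sum in Lemma 4.

**Straightening.** A gap $(t,t')$ is *long* if $t'-t>100$, and *short* otherwise. The *core* of a long gap is $[t+50,t'-50]$. Let $h(x)$ be the distance from the height of $x$ to the union of all cores.

A *passage* through a long gap is a subcurve whose endpoints have heights $t+3$ and $t'-3$, in either order, and whose interior lies strictly between these heights. Let $\sigma^*$ be $\sigma$ with every passage replaced by its chord. A curve is *regular* if:

- (a) its edges are steep;
- (b) each passage is within Fréchet distance 2 of its chord;
- (c) each point outside the passages lies in a short gap or has height within 10 of a breakpoint.

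**Lemma 7.**

1. *Suppose that $\sigma$ and an input curve $\tau$ have steep edges, $d_F(\sigma,\tau)\le1$, and no gap contains vertices of both. Then both are regular and $d_F(\sigma^*,\tau^*)\le1$.*
2. *If $\sigma,\sigma'$ are regular and their straightenings are within Fréchet distance $c\le7$ under $d_h$, then $d_F(\sigma,\sigma')\le c+4$.*
3. *If $\sigma$ is regular, then $\sigma^*$ can be cut in polynomial time into $m^{O(1)}$ arcs, each of $d_h$-diameter at most $\varepsilon$.*

The proof is in Appendix A.

Represent a regular curve by one point from each arc, padded to length $M+1=m^{O(1)}$. Represent other curves arbitrarily. For regular curves, $\tilde d_h$ differs by at most $2\varepsilon$ from the Fréchet distance under $d_h$ between the straightenings.

Call a pair *eligible* if the original curves are within distance 1 and the conclusion of Lemma 7(1) holds. Lemma 2 applies to every distribution on eligible pairs. In its case 1, Lemma 7(2) shows that a $1/Q$ fraction of the queries is within Fréchet distance $10+O(\varepsilon)$ of $\sigma_0$. These queries are within $\kappa=11+O(\varepsilon)$ of an input curve. We define pivots with this $\kappa$ and sample the list from the minimax distribution for eligible pairs.

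With probability at least $0.98$, a fixed near pair is eligible or shares a gap. The bounds $0.95$ in Lemma 5 and $n'^\rho/4$ in Lemma 4 therefore remain valid. So does Lemma 3.

**Theorem 8.** *For every fixed $\varepsilon>0$, there is an $(11+\varepsilon)$-ANN data structure under $d_F$ for $n\ge2$ curves with at most $m$ vertices in $\mathbb{R}^d$, with*

- *query time $n^{0.5+\varepsilon}\,2^{O(\log^7m)}\,\mathrm{poly}(d)$,*
- *space $n^{O(\log^7m)}\,\mathrm{poly}(d)$.*

**Corollary 9.**

1. *The factors of Theorems 6 and 8 are attainable with space $n^{1+\varepsilon}2^{O(\log^7m)}\mathrm{poly}(d)$ and query time $n^{1-\Omega(1/\log^7m)}2^{O(\log^7m)}\mathrm{poly}(d)$.*
2. *Suppose that queries have at most $k$ vertices, where $2\le k\le m$. The $(\kappa,\delta)$-ANN problem can be solved within the bounds of those theorems with $k$ in place of $m$. Here $\kappa=15+\varepsilon$ under $\tilde d_F$ and $\kappa=23+\varepsilon$ under $d_F$.*

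*Proof.* For part 1, split $T$ into groups of size $n^{c/\log^7m}$ for a small constant $c$, and search every group. For part 2, replace each input curve by a possible query within distance $\delta$ of it, and discard the curve if there is none. Search the replacements with threshold $2\delta$, and report the index of the original curve. ∎

## 4 Certificates and proof of Lemma 2

Assume that case 2 of Lemma 2 fails. We must find many pairs of queries within distance about 6. The argument has three parts.

First, if there are few such pairs, many queries can compute a *certificate*. This is a system of linear functions, each rarely positive on $T$. Its constraints force one of the functions to be positive on any curve within distance 3.

Second, almost every query can compute a *trace*. This is a fractional version of a curve within distance 1, on which the functions of an independent random certificate are almost never large.

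Third, suppose that two queries share an input curve. The trace of the first is then, in effect, within distance 3 of the second, so it must trigger the second's certificate. Such pairs behave differently from independent pairs. We show that this is impossible when no filter has a large payoff.

Norms $\|\cdot\|_p$ of functions on $T$ refer to $\mu$. For a weight $a$, the notation $\mathbb Ea$ refers to the query marginal of $\pi$. Put $r=2+\varepsilon$, so that $2<r<1/(1-\rho)$, and let $r'=r/(r-1)<2$. Let $K\ge1$ be the constant in Lemma 10 below, which depends only on $\varepsilon$. Set
$$N=2(M+1)^4,\qquad \Gamma=10^4KN^3,\qquad V=\frac{(\Gamma N)^{-2\ell}}{8N^2},\qquad R=\frac{4\Gamma^2N^2\Lambda}{V}.$$
Here $\Lambda=V^{-O(1)}$ is chosen so large that
$$\bigl(R^{r'-1}\cdot4\Gamma/\Lambda\bigr)^{1/r'}\le V/(100K).\tag{1}$$
This is possible because $r'<2$. The numbers $1/V$, $\Lambda$ and $R$ are all $2^{O(\ell^2)}$.

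### 4.1 Words and items

The next lemma replaces points by letters and restates the absence of filters as a norm bound. It is proved in Appendix B. The number $\zeta=2^{-O(\ell^7)}$ is fixed in Section 4.4, and the constant in $Q$ is chosen after it.

**Lemma 10.** *There are a pseudometric alphabet $\Sigma$ of size $2^{O(\ell^3)}$, a polynomial-time map from curves to words in $\Sigma^{M+1}$, and a set of* good *pairs of probability at least $1-V/100$, with these properties.*

1. *The two words of a good pair are within discrete Fréchet distance 1.*
2. *For independent queries $\sigma,\sigma'$, the probability that their words are within distance 6 while $\tilde d_h(\sigma,\sigma')>6+O(\varepsilon)$ is at most $1/(8N^2\Lambda^2)$.*
3. *For a simple weight $a$, let $\hat a(\tau)=n\sum_{\sigma:(\sigma,\tau)\text{ good}}\pi(\sigma,\tau)a(\sigma)$. Then*
$$\|\hat a\|_r\le K\,\mathbb Ea+\zeta.\tag{2}$$

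From here on, distances refer to words. Their letters are indexed by $0,\dots,M$. By Lemma 10(2), case 1 of Lemma 2 follows if independent queries are within distance 6 with probability at least $1/(4N^2\Lambda^2)$. So assume, for a contradiction, that
$$\Pr[\sigma,\sigma'\text{ are within distance }6]<\frac1{4N^2\Lambda^2}.\tag{3}$$

Suppose that words $u,v$ are within distance 1. Then there is a nondecreasing map $f$ with $f(0)=0$ and $f(M)=M$ such that $u[i,j]$ is within distance 1 of $v[f(i),f(j)]$ for all $i\le j$. Indeed, for $i<M$ let $f(i)$ be the first partner of $i$ in a matching. We call $f$ an *alignment* from $u$ to $v$. Fix alignments in both directions for every good pair.

Halve $[0,M]$ recursively into closed intervals. This gives a binary tree of height $\ell$ with leaves $[i,i+1]$. An *item* is a tuple $\alpha=(I;p_1,p_2,p_3)$, where $I$ is a node and $0\le p_1\le p_2\le p_3\le M$ are integers. There are at most $N$ items. Write $\sigma[\alpha]=\sigma[p_1,p_3]$.

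The *root items* are those at the root with $p_1=0$ and $p_3=M$. If $I$ has children $I_0,I_1$, the two sets of *child items* are
$$C_0(\alpha)=\{(I_0;p_1,*,p_2)\},\qquad C_1(\alpha)=\{(I_1;p_2,*,p_3)\},$$
where $*$ ranges over all admissible values. An alignment acts on items through their three positions. It preserves nodes, root items, and both child relations.

### 4.2 Certificates

A family of *features* is a map $\Phi:T\to[0,1]^D$. One feature is the constant 1. For every leaf $I$ and every $z\in\Sigma^2$, there is also the *letter feature* $\mathbf 1[\tau[I]=z]$. We identify a vector $w\in\mathbb{R}^D$ with the function $w(\tau)=\langle w,\Phi(\tau)\rangle$. Inequalities between vectors are coordinatewise.

A *certificate* for $\sigma$ consists of vectors $\lambda^{\rm in}_\alpha,\lambda^{\rm out}_\alpha\in[0,R]^D$ for all items, and vectors $\lambda_{\alpha,0},\lambda_{\alpha,1}\in[0,R]^D$ for non-leaf items. Put $w_\alpha=\Gamma\lambda^{\rm in}_\alpha-\lambda^{\rm out}_\alpha$. The requirements are:

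- **(C1)** For a root item, $\lambda^{\rm in}_\alpha$ has coefficient at least 1 on the constant feature.
- **(C2)** For a non-leaf item, $\lambda^{\rm out}_\alpha=\lambda_{\alpha,0}+\lambda_{\alpha,1}$, and $\lambda^{\rm in}_{\alpha'}\ge\lambda_{\alpha,i}$ for all $\alpha'\in C_i(\alpha)$.
- **(C3)** For an item at a leaf $I$, the vector $\lambda^{\rm out}_\alpha$ is supported on letter features $(I,z)$ with $z$ farther than 3 from $\sigma[\alpha]$.
- **(C4)** For every item, the coordinates of $\Gamma\lambda^{\rm in}_\alpha$ sum to at most $R$, and $\mathbb E_\mu(w_\alpha)_+\le4\Gamma/\Lambda$.

**Lemma 11.** *There are $D=2^{O(\ell^3)}$ features and a deterministic program, of length and running time $2^{O(\ell^3)}$, that returns a certificate or fails on each query word. It returns a certificate with probability at least $V/4$ over the queries.*

*Proof.* A *model* for $\sigma$ assigns a function $g_\alpha:T\to[0,\Lambda]$ to every item. At a leaf $I$, we require $g_\alpha(\tau)=0$ unless $\tau[I]$ is within distance 3 of $\sigma[\alpha]$.

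Suppose that each query $\sigma'$ has been given a model $g^{\sigma'}$. The *loss* of a model $g$ is
$$\Bigl(1-\sum_{\alpha\text{ root}}\mathbb E_\mu g_\alpha\Bigr)_++\mathbb E_{\sigma'}\sum_{\alpha,i,\beta}\Bigl(\mathbb E_\mu\Bigl[\Bigl(g_\alpha-\Gamma\!\!\sum_{\alpha'\in C_i(\alpha)}\!\!g_{\alpha'}\Bigr)g^{\sigma'}_\beta\Bigr]\Bigr)_+ .$$
Here $\alpha$ in the second sum ranges over non-leaf items, $i\in\{0,1\}$, and $\beta$ ranges over all items.

The models for a query form a nonempty compact convex set. The loss is jointly continuous, and it is convex in $g$. By Kakutani's fixed point theorem [20], we can choose the models so that every $g^\sigma$ minimizes the loss against the chosen family. The zero model shows that every resulting loss is at most 1.

*The average loss exceeds $V$.* Suppose not. For two queries, let $J(\alpha,\beta)=\mathbb E_\mu[g^\sigma_\alpha g^{\sigma'}_\beta]$. Let $\mathrm{err}(\sigma,\sigma')$ be the sum over $(\alpha,i,\beta)$ displayed above with $g=g^\sigma$, plus the same sum with the queries exchanged. Then $\mathbb E\,\mathrm{err}\le2V$.

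Call two items $\alpha,\beta$ at the same node *far* if $\sigma[\alpha]$ and $\sigma'[\beta]$ are more than 6 apart. Let $J_j$ be the largest value of $J$ on a far pair at depth $j$, or 0 if there is none. The triangle inequality gives $J_\ell=0$.

Matchings can be concatenated. So for a far non-leaf pair there is an $i$ such that all pairs in $C_i(\alpha)\times C_i(\beta)$ are far. Passing to the children first in $\sigma$ and then in $\sigma'$ gives
$$J_j\le(\Gamma N)^2J_{j+1}+(\Gamma N+1)\,\mathrm{err}.$$
Hence $J_0\le(\Gamma N)^{2\ell}\,\mathrm{err}$.

If $\sigma,\sigma'$ are more than 6 apart, all their pairs of root items are far. In any case $J\le\Lambda^2$. By (3),
$$\mathbb E_{\sigma,\sigma'}\sum_{\alpha,\beta\text{ root}}J(\alpha,\beta)\le N^2(\Gamma N)^{2\ell}\cdot2V+\tfrac14=\tfrac12 .$$
But the left side equals $\|\mathbb E_\sigma\sum_{\alpha\text{ root}}g^\sigma_\alpha\|_2^2\ge(1-V)^2>\tfrac12$. This proves the claim.

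*Duality.* It follows that a fraction at least $V/2$ of the queries have minimum loss above $V/2$. Fix one of them. Write each positive part as $x_+=\max_{0\le b\le1}bx$, and apply the minimax theorem. We obtain $c\in[0,1]$ and functions
$$U_{\alpha,i}=\mathbb E_{\sigma'}\sum_\beta b_{\alpha,i}(\sigma',\beta)\,g^{\sigma'}_\beta,\qquad 0\le b_{\alpha,i}\le1,$$
such that every model satisfies $c-\sum_\alpha\mathbb E_\mu[g_\alpha u_\alpha]>V/2$. Here
$$u_\alpha=c\,\mathbf 1[\alpha\text{ root}]+\Gamma\!\!\sum_{(\alpha_0,i):\,\alpha\in C_i(\alpha_0)}\!\!U_{\alpha_0,i}\;-U_{\alpha,0}-U_{\alpha,1},$$
and the last two terms are omitted at leaves.

Take $g_\alpha=\Lambda$ wherever $u_\alpha>0$ and the leaf condition permits it, and $g_\alpha=0$ elsewhere. This shows that $c>V/2$, and that the integral of $(u_\alpha)_+$ over the permitted set is at most $c/\Lambda$.

For now, define the certificate as a system of functions. Put $\lambda_{\alpha,i}=(\Gamma/c)U_{\alpha,i}$, which is at most $R/(2\Gamma N)$. Put
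$$\lambda^{\rm in}_\alpha=\mathbf 1[\alpha\text{ root}]+\sum_{(\alpha_0,i):\,\alpha\in C_i(\alpha_0)}\lambda_{\alpha_0,i}.$$
Define $\lambda^{\rm out}_\alpha$ by (C2) at non-leaf items. At leaves, give coefficient $R$ to every letter feature allowed by (C3). Then $w_\alpha=(\Gamma/c)u_\alpha$ on the permitted set and $w_\alpha\le0$ elsewhere. So $\mathbb E_\mu(w_\alpha)_+\le\Gamma/\Lambda$.

*Finitely many features.* Sample $n_0=\lceil10NR\Lambda\rceil^2$ queries $\sigma_j$, and add all functions $g^{\sigma_j}_\beta/\Lambda$ as features. Replace $\mathbb E_{\sigma'}$ in each $U_{\alpha,i}$ by the sample average. The resulting coefficient vectors satisfy (C1)–(C3) and the first part of (C4).

At each $\tau$, the change in $w_\alpha$ is the sampling error of an average of $n_0$ independent variables in $[-R,R]$. The expected total $L^1$ change over all items is therefore at most $NR/\sqrt{n_0}\le1/(10\Lambda)$. So for some sample, at least half of the queries under consideration retain $\mathbb E_\mu(w_\alpha)_+\le2\Gamma/\Lambda$ for every $\alpha$. This bound leaves room to round the features to $O(\log(DR\Lambda))$ bits.

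*The program.* By Hoeffding's inequality and a union bound over a fine grid, there is a multiset $S\subseteq T$ of size $\mathrm{poly}(D,R,\Lambda)$ with the following property. For every $w\in[-R,R]^D$, the average of $w_+$ over $S$ is within $\Gamma/\Lambda$ of $\mathbb E_\mu w_+$.

The program stores the feature vectors of $S$. It solves the linear program (C1)–(C4), with the last condition replaced by an upper bound of $3\Gamma/\Lambda$ on the average over $S$. Every solution is a certificate, and a solution exists for a fraction at least $V/4$ of the queries. ∎

We call a query *certified* if this program succeeds on it.

### 4.3 Traces

A *trace* of $\sigma$ assigns a vector $y_\alpha\in[0,1]^D$ to every item, subject to:

- **(T1)** The coordinates for the constant feature sum to at least 1 over the root items.
- **(T2)** For every non-leaf item and each $i\in\{0,1\}$, $\ y_\alpha\le\sum_{\alpha'\in C_i(\alpha)}y_{\alpha'}$.
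- **(T3)** At a leaf $I$, $y_\alpha$ vanishes on letter features $(I,z)$ with $z$ farther than 1 from $\sigma[\alpha]$.

A good pair $(\sigma,\tau)$ gives a trace as follows. Let $f$ be the alignment from $\tau$ to $\sigma$. For each node $I=[i,j]$, put $\Phi(\tau)$ on the item $(I;f(i),f(\lfloor(i+j)/2\rfloor),f(j))$. Put zero on all other items.

Let $\nu=2^{-O(\ell^7)}$, to be fixed in Section 4.4. Halfspaces in $\mathbb{R}^D$ have VC-dimension $D+1$. By the net theorem of Haussler and Welzl [15], applied once for each item, there is a set $\mathcal L$ of $\mathrm{poly}(N,D,1/\nu)$ vectors of the form $w_\gamma(\sigma')$ with the following property. If $\langle y,w\rangle\le1$ for all $w\in\mathcal L$, then for every item $\gamma$,
$$\Pr_{\sigma'}\bigl[\sigma'\text{ is certified and }\langle y,w_\gamma(\sigma')\rangle>1\bigr]\le\nu.\tag{4}$$

Call $\sigma$ *traced* if it has a trace with $\langle y_\alpha,w\rangle\le1$ for all items $\alpha$ and all $w\in\mathcal L$. A deterministic linear programming algorithm decides this and returns such a trace $y(\sigma)$.

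**Lemma 12.** *Assume $\zeta\le1/|\mathcal L|$. Let $a_0$ be the indicator of the queries that are both certified and traced. Then $\mathbb Ea_0\ge V/5$.*

*Proof.* Suppose that $\sigma$ is not traced. The dual linear program gives a distribution on pairs $(\alpha,w)$ under which every trace has $\mathbb E\langle y_\alpha,w\rangle>1$. Let $a_w(\sigma)$ be the marginal probability of $w$. Put $a_w(\sigma)=0$ on traced queries. These are simple weights.

For the trace of a good pair, $\langle y_\alpha,w\rangle$ is either 0 or $w(\tau)$. So a good pair whose query is not traced satisfies $\sum_wa_w(\sigma)w_+(\tau)>1$. By Hölder's inequality and (2), the probability of such a pair is at most
$$\sum_{w\in\mathcal L}\|\hat a_w\|_r\|w_+\|_{r'}\le(K+|\mathcal L|\zeta)\max_{w\in\mathcal L}\|w_+\|_{r'}.$$
By (C4), $w_+\le R$ and $\mathbb E_\mu w_+\le4\Gamma/\Lambda$. By (1), the probability is therefore at most $V/50$. Thus $\mathbb Ea_0\ge V/4-V/50-V/100\ge V/5$. ∎

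### 4.4 Descending the tree

We fix the remaining parameters. Let $W=4KRN^3$. Choose $\theta=\Theta(1/\log W)$ so small that $\theta\le1/10$ and $\theta'=\theta/(1-2/r)$ satisfies $W^{4\theta'}\le2$. In particular, $\theta'\le1/2$. Set
$$s=\frac1{1+\theta},\qquad\theta_1=\frac\theta{1000},\qquad x_0=\frac1{DW^{10}}.$$
Define $\eta$ by $x_0^{-\eta}=1+\theta_1$. Then $\eta\le\theta_1$ and $\eta=\Omega(\ell^{-5})$. Finally, set
$$P_0=W^{-1/\eta},\qquad\nu=P_0/R,\qquad\zeta=\min\{x_0^2P_0,\ 1/|\mathcal L|\}.$$
All three are at least $2^{-O(\ell^7)}$. None of these parameters depends on $Q$.

A *literal* is a coordinate of $y_\alpha(\sigma)/2$, $\lambda^{\rm in}_\alpha(\sigma)/(2R)$ or $\lambda^{\rm out}_\alpha(\sigma)/(2R)$, viewed as a function of $\sigma$. It takes values in $[0,1/2]$. A *state* consists of:

- three items $\alpha,\beta,\gamma$ at one node;
- a set $E$ of good pairs $(\sigma,\tau)$ whose alignment from $\sigma$ to $\tau$ maps $\alpha$ to $\beta$;
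- a set $E'$ of good pairs $(\sigma',\tau)$ whose alignment from $\tau$ to $\sigma'$ maps $\beta$ to $\gamma$;
- two weights $a,a'$, each equal to $a_0$ times a product of factors $\varphi$ or $1-\varphi$, where the $\varphi$ are literals.

We will only use weights with $2^{O(\ell^3)}$ factors. These are simple, so (2) applies to them.

For a function $X(\sigma,\sigma')$, write
$$[X]=n\sum_{\tau\in T}\ \sum_{(\sigma,\tau)\in E}\ \sum_{(\sigma',\tau)\in E'}\pi(\sigma,\tau)\,\pi(\sigma',\tau)\,a(\sigma)\,a'(\sigma')\,X(\sigma,\sigma').$$
Define
$$F(\tau)=\Bigl(n\!\!\sum_{(\sigma,\tau)\in E}\!\!\pi(\sigma,\tau)a(\sigma)\Bigr)\Bigl(n\!\!\sum_{(\sigma',\tau)\in E'}\!\!\pi(\sigma',\tau)a'(\sigma')\Bigr)\le\hat a(\tau)\,\hat a'(\tau).$$
Put $Z=[1]=\|F\|_1$ and $P=\mathbb Ea\cdot\mathbb Ea'$. Thus $Z$ measures pairs of queries that share an input curve, while $P$ measures independent pairs. Let
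$$H=\langle y_\alpha(\sigma),\lambda^{\rm in}_\gamma(\sigma')\rangle,\qquad H'=\langle y_\alpha(\sigma),\lambda^{\rm out}_\gamma(\sigma')\rangle,\qquad\bar H=[H]/Z.$$
By (C4), $0\le\Gamma H\le R$. The *potential* of the state is
$$\Psi=\frac{[H]}{P^{1/2-\eta}\,\|F\|_s^{1/2}},$$
or 0 if $Z=0$. A state is *valid* if $\Psi\ge1/(2N^3)$ and $P\ge\zeta$.

**Lemma 13.** *A valid state satisfies*
$$\Psi\le2KR,\qquad\bar H\ge R/W,\qquad P\ge P_0,\qquad4K^2P\le W^4Z,\qquad\|F\|_s\ge Z/2.$$

*Proof.* Both $\mathbb Ea$ and $\mathbb Ea'$ are at least $\zeta$. So (2) and the Cauchy–Schwarz inequality give $\|F\|_{r/2}\le4K^2P$. Hence $q=Z/(4K^2P)\le1$.

By log-convexity of $L^p$ norms, applied with exponents $s<1<r/2$,
$$\|F\|_s\ge Z\bigl(Z/\|F\|_{r/2}\bigr)^{\theta'}\ge Zq^{\theta'}.$$
Therefore
$$\frac1{2N^3}\le\Psi\le2K\bar H\,q^{(1-\theta')/2}P^\eta\le2K\bar H\,q^{1/4}P^\eta .$$
Since $\bar H\le R$ and $q,P\le1$, we get $\Psi\le2KR$, $\bar H\ge R/W$, $q\ge W^{-4}$ and $P\ge W^{-1/\eta}$. Finally, $q^{\theta'}\ge W^{-4\theta'}\ge1/2$. ∎

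**Lemma 14.** *Every valid state has a valid successor whose potential is at least $(1+\theta_1x_0)\Psi$. Each weight of the successor has at most one more factor.*

*Proof.* Suppose not. Consider any state with at most one more factor in each weight, and with product of means at least $x_0^2P$. That product is at least $x_0^2P_0\ge\zeta$. So every such state has potential below $(1+\theta_1x_0)\Psi$.

For a literal $\varphi$ on the first side, its *mean* is $\mathbb E[a\varphi]/\mathbb Ea$. Means on the second side are defined with $a'$.

**Step 1: literals are evenly spread over $T$.** Let $\tilde\mu$ be the distribution on $T$ proportional to $F^s$. Let $\varphi$ be a literal on the first side with mean $x\ge x_0$. Replacing $a$ by $a\varphi$ multiplies $F$ by a function $\xi:T\to[0,1/2]$. We claim that
$$\tilde\mu\{\xi\ge x/4\}\ge3/4.\tag{5}$$

Put $\bar\xi=\mathbb E_{\tilde\mu}\xi$ and $b=(\mathbb E_{\tilde\mu}\xi^s)^{1/s}\le\bar\xi$. The numerators $[H]$ of the states with weights $a\varphi$ and $a(1-\varphi)$ add up to the present numerator. Also, $(\mathbb E_{\tilde\mu}(1-\xi)^s)^{1/s}\le1-\bar\xi$. The bound on the two potentials gives
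$$1-\theta_1x\le\frac1{1+\theta_1x_0}\le x^{1/2-\eta}\,b^{1/2}+(1-x)^{1/2-\eta}(1-\bar\xi)^{1/2}.$$
The first term on the right is at most $(1+\theta_1)\sqrt{xb}$. For the second, use $(1-x)^{-\eta}\le1+2\theta_1x$ and the AM–GM inequality. That term is at most $1-(x+\bar\xi)/2+2\theta_1x$. Rearranging,
$$\sqrt{xb}\ge(1-7\theta_1)\frac{x+\bar\xi}2 .$$
Since $b\le\bar\xi$, this forces $\bar\xi\ge x/2$. By AM–GM, it also gives $b\ge(1-14\theta_1)\bar\xi$.

Let $Y=\xi/\bar\xi$. The function $1+s(Y-1)-Y^s$ is nonnegative, and its mean under $\tilde\mu$ is at most $14\theta_1$. Where $Y\le1/2$, it is at least $s(1-s)/8\ge\theta/16$. So $\tilde\mu\{Y\le1/2\}\le224\theta_1/\theta<1/4$. This proves (5).

The same holds for a literal $\psi$ on the second side with mean $x'\ge x_0$ and multiplier $\xi'$. Because $F$ is a product of one factor from each side, $[\varphi\psi]=\|F\xi\xi'\|_1$. Both events in (5) occur on a set of $\tilde\mu$-measure at least $1/2$. By Lemma 13,
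$$[\varphi\psi]\ge\|F\xi\xi'\|_s\ge2^{-1/s}\,\frac{xx'}{16}\,\|F\|_s\ge\frac{xx'Z}{128}.\tag{6}$$

**Step 2: $H$ is also large on independent pairs.** Draw $\sigma$ and $\sigma'$ independently from the query distribution, reweighted by $a$ and $a'$ respectively. Let $t$ and $t'$ be the resulting expectations of $H$ and $H'$. We claim that $t\ge\bar H/16$.

Write $H=4R\sum_{j=1}^D\varphi_j(\sigma)\psi_j(\sigma')$ in terms of literals, with means $x_j,x'_j$. Put $Z_j=[\varphi_j\psi_j]$. Then
$$t=4R\sum_jx_jx_j',\qquad[H]=4R\sum_jZ_j,\qquad[H^2]=4R\sum_j[H\varphi_j\psi_j].$$

Suppose that $x_j,x_j'\ge x_0$. The state with weights $a\varphi_j,a'\psi_j$ has numerator $[H\varphi_j\psi_j]$, and the $L^s$ norm in its denominator is at most $Z_j$. By Lemma 13, $\Psi P^{1/2-\eta}\le\bar H\sqrt{2Z}$. Hence
$$[H\varphi_j\psi_j]\le(1+\theta_1x_0)\,\Psi\,(Px_jx_j')^{1/2-\eta}Z_j^{1/2}\le2\bar H\,(Zx_jx_j'Z_j)^{1/2}.$$
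By Cauchy–Schwarz, these indices contribute at most $2\bar HZ\sqrt{t\bar H}$ to $[H^2]$.

For any other index, (2) and Cauchy–Schwarz give $Z_j\le4K^2x_0P\le x_0W^4Z$. Here we used $\zeta\le x_0P$. Together, these indices contribute at most $4R^2Dx_0W^4Z\le\bar H^2Z/2$.

Since $[H^2]\ge\bar H^2Z$, we obtain $\bar H/2\le2\sqrt{t\bar H}$. This is the claim.

**Step 3: $H'$ is much larger than $H$.** We have $\Gamma H-H'=\langle y_\alpha(\sigma),w_\gamma(\sigma')\rangle\le R$. By (4), for the independent pair of Step 2 this quantity exceeds 1 with probability at most $\nu/\mathbb Ea'\le1/R$. Thus $t'\ge\Gamma t-2$.

Expand $H'$ in literals as in Step 2. The terms in which a mean is below $x_0$ contribute at most $4RDx_0\le1$ to $t'$. Apply (6) to all other terms. Since $\Gamma\bar H\ge\Gamma R/W=2500$,
$$[H']\ge\frac{(t'-1)Z}{128}\ge\frac{(\Gamma\bar H/16-3)Z}{128}\ge\frac{\Gamma[H]}{4096}\ge2N^3[H]>0.\tag{7}$$

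**Step 4: move to a child.** Suppose first that the node is a leaf. For any pair counted in $[H']$, the words $\sigma[\alpha]$ and $\sigma'[\gamma]$ are both within distance 1 of $\tau[\beta]$. So a word farther than 3 from $\sigma'[\gamma]$ is farther than 1 from $\sigma[\alpha]$. By (C3) and (T3), $[H']=0$, contradicting (7).

So the node is not a leaf. By (C2) and (T2),
$$H'\le\sum_{i\in\{0,1\}}\ \sum_{\alpha'\in C_i(\alpha)}\langle y_{\alpha'}(\sigma),\lambda_{\gamma,i}(\sigma')\rangle .$$
For each $\alpha'$, partition $E$ according to the image $\beta'$ of $\alpha'$. For each $\beta'$, partition $E'$ according to the image $\gamma'$ of $\beta'$. This gives at most $N^3$ states, all with the weights $a,a'$.

In each of them $\gamma'\in C_i(\gamma)$, so $\lambda_{\gamma,i}\le\lambda^{\rm in}_{\gamma'}$. Their numerators therefore sum to at least $[H']$. They all have the same $P$, and their functions $F$ are pointwise no larger than the present one. By (7), one of them has potential at least $2\Psi$. This is a contradiction. ∎

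**Proof of Lemma 2.** It remains to exhibit a valid state. Take $a=a'=a_0$. By Lemma 12, $P\ge V^2/25\ge x_0$. So $P\ge\zeta$ and $P^\eta\ge0.99$. Also,
$$Z_0:=\|\hat a_0\|_2^2\ge(\mathbb Ea_0-V/100)^2\ge0.9P.$$

For each triple of root items, let $E,E'$ contain all good pairs that the triple permits. By (T1) and (C1), the numerators of these states sum to at least $Z_0$. Each has $\|F\|_s\le Z_0$. So one of them has
$$\Psi\ge N^{-3}Z_0^{1/2}P^{\eta-1/2}\ge\frac1{2N^3}.$$

Apply Lemma 14 repeatedly. After $O(\log W/(\theta_1x_0))=2^{O(\ell^3)}$ steps, the potential exceeds $2KR$. All weights used up to that point are simple, so this contradicts Lemma 13. Hence (3) is false, and case 1 of Lemma 2 holds. ∎

## 5 Conclusion

Constant-factor nearest neighbor search under either Fréchet distance does not require an exponential dependence on the curve size or the dimension. The space is $n^{\mathrm{polylog}\,m}$, the same form as the bound known for $\ell_\infty^m$.

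The main remaining question is whether the preprocessing can be done in quasi-polynomial time. It is also open whether, with this much space, the query time can be made polynomial in $m$, its exponent in $n$ arbitrarily small, or the factor close to 3.

## A Proof of Lemma 7

**Part 1.** Fix a matching of cost at most 1. The heights of $\tau$ lie between the extreme breakpoints, so those of $\sigma$ exceed this range by at most 1.

Consider a long gap $(t,t')$. One of the curves has no vertex in it. Say this is $\tau$; the other case is symmetric. Every visit of $\tau$ to the gap is a segment that crosses it completely. So $\tau$ satisfies (b) and (c) there and is not changed by straightening.

A passage of $\sigma$ is matched to a subcurve of $\tau$ with heights in $[t+2,t'-2]$. That subcurve is a segment. By linear interpolation, the chord of the passage is also within Fréchet distance 1 of this segment. This gives (b). It also shows that substituting the chord keeps the cost at most 1. Different substitutions affect disjoint time intervals, so $d_F(\sigma^*,\tau^*)\le1$.

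For (c), let $x$ be a point of $\sigma$ with height in $[t+10,t'-10]$. It is matched during a crossing of the gap by $\tau$, say an upward one. From the start of this crossing until $x$, the height of $\sigma$ starts at most at $t+1$ and stays at most $t'-8$. From $x$ until the end of the crossing, it stays at least $t+8$ and reaches at least $t'-1$. So the last visit to height $t+3$ before $x$ and the first visit to height $t'-3$ after $x$ bound a passage containing $x$.

**Part 2.** By (c), every point of a straightened regular curve with $h<40$ lies on a chord. Chords end at $h=47$. So any connected subcurve on which $h<40$ is a segment, and both endpoints of the whole curve have $h\ge40$.

Fix a matching of the two straightenings with cost at most $c$ under $d_h$. Whenever the point on $\sigma^*$ has $h\ge8$, the Euclidean distance between the matched points is at most $c$.

Consider a maximal time interval on which that point has $h<8$. Since $h$ is 1-Lipschitz under $d_h$, the other point has $h\le15$ throughout the interval. So both points traverse segments. At both ends of the interval, their Euclidean distance is at most $c$. Rematch the two segments linearly.

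Doing this on all such intervals shows that the straightenings are within Fréchet distance $c$. By (b), each curve is within distance 2 of its straightening.

**Part 3.** Each edge of $\sigma$ crosses the middle height of a gap at most once. So there are $O(m^4)$ passages, and $\sigma^*$ has $O(m^4)$ edges.

A passage consists of at most $m$ steep pieces, each with a change in height no larger than that of the chord. So the chord has slope at least $\varepsilon/(4000m^{5/2})$.

Outside the cores, all heights of $\sigma^*$ are within 50 of one of the $O(m^3)$ breakpoints. Hence the total length outside the cores is $m^{O(1)}$. Cut this part into arcs of length at most $\varepsilon$. Each crossing of a core forms one further arc, of $d_h$-diameter zero. ∎

## B Proof of Lemma 10

**The alphabet.** Let $G$ be a matrix with $d'$ rows and independent Gaussian entries of variance $1/d'$. Map a point $x$ to $Gx$ in the torus $(\mathbb{R}/1000\mathbb Z)^{d'}$. Fix two points $x,y$.

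If $\|x-y\|\le100$, the Johnson–Lindenstrauss estimate [19] shows that their torus distance is $(1\pm\varepsilon)\|x-y\|$, except with probability $e^{-\Omega(d')}$.

If $\|x-y\|>100$, each coordinate of $G(x-y)$ modulo 1000 has density at most $1/1000+\sqrt{d'}/(100\sqrt{2\pi})$. So it is within $40/\sqrt{d'}$ of zero with probability at most $0.4$. Except with probability $e^{-\Omega(d')}$, at least half of the coordinates are not, and the torus distance exceeds 20.

The letter of $x$ is a pair $(p,u)$. Here $p$ is $Gx$ rounded to a grid on the torus of spacing about $\varepsilon/\sqrt{d'}$, and $u$ is $\min\{h(x),20\}$ rounded to a multiple of $\varepsilon$. Define the distance between two letters as
$$\min\bigl\{\max\{\|p-p'\|_{\rm torus},\,|u-u'|\},\ u+u'\bigr\}.$$
This is a pseudometric. Unless the exceptional event above occurs, it agrees with $d_h(x,y)$ up to $O(\varepsilon)$ after both are truncated at 10. Divide all letter distances by a suitable $1+O(\varepsilon)$.

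Take $d'=O(\log(MN\Lambda/V))=O(\ell^2)$, with a large enough constant. Then $|\Sigma|=2^{O(\ell^2\log\ell)}$. Apply a union bound over the $(M+1)^2$ pairs of points in two sequences, and then Markov's inequality over $G$. This gives one matrix for which property 2 holds, and for which the words of a pair drawn from $\pi$ are within distance 1 with probability at least $1-V/200$.

**The norm bound.** Since case 2 of Lemma 2 fails, every simple weight $a$ and every $B\subseteq T$ satisfy
$$\mathbb E_\pi\bigl[a(\sigma)\mathbf 1[\tau\in B]\bigr]\le40\,\mu(B)^\rho\,\mathbb Ea+1/Q.\tag{8}$$
This is trivial when $B$ is empty or $\mu(B)>1/2$.

Let $\Delta=(2\cdot10^4/V)^2$. The input curves whose probability under $\pi$ exceeds $\Delta/n$ have $\mu$-measure at most $1/\Delta$. By (8) with $a\equiv1$, their total probability is at most $V/200$.

Call a pair *good* if its words are within distance 1 and its input curve is not one of these. Good pairs have probability at least $1-V/100$. Moreover, $\hat a\le\Delta$ for every weight $a$.

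Apply (8) to $B_t=\{\hat a>t\}$. It gives $t\,\mu(B_t)\le40\,\mu(B_t)^\rho\,\mathbb Ea+1/Q$, and hence
$$\mu(B_t)\le\Bigl(\frac{80\,\mathbb Ea}{t}\Bigr)^{1/(1-\rho)}+\frac2{Qt}.$$
Because $r<1/(1-\rho)$, integration yields
$$\|\hat a\|_r^r\le(\mathbb Ea)^r+\int_{\mathbb Ea}^{\Delta}rt^{r-1}\mu(B_t)\,dt\le(K\,\mathbb Ea)^r+\frac{4\Delta^{r-1}}Q,$$
where $K$ depends only on $\varepsilon$. Choosing the constant in $Q$ so that $Q\ge4\Delta^{r-1}\zeta^{-r}$ proves (2). ∎
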